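# Critical constant and finite-size corrections in the concave random assignment problem in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the assignment of $N$ red to $N$ blue random points, on the interval and on the circumference, with concave cost $c(z)=z^p$. At the critical exponent $p=1/2$, where the existence of a limiting constant was open, we prove that the average optimal cost per edge is $(\kappa\ln N+\kappa')/\sqrt N$ up to a power-law error, with $0.1689<\kappa<0.1874$. We also obtain a limit law for the fluctuations, and the leading constant for any distribution of the points on the interval. For $1/2<p<1$, and for $p$ slightly below $1/2$, we establish the first finite-size correction, and we show that the two coefficients of the expansion diverge at $p=1/2$ with residues $\pm\kappa$. Finally, we give closed forms for two constants of the $p<0$ problem that were known numerically.

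## I. Introduction

Statistical physics treats a random optimization problem as a disordered system, and its average optimal cost as a ground-state energy. For matching problems this point of view goes back to Mézard and Parisi [1]. When the weights depend on the distances between random points, there are critical cases in which all length scales contribute equally and a logarithm appears. The best known is dimension two, where the leading constant was established for the quadratic cost in Ref. [2], and recently for all powers $p\ge1$ in Ref. [3]. We consider here the critical case of dimension one.

For the cost $z^p$ in one dimension, Caracciolo, D'Achille and Sicuro [4] studied the average optimal cost and its finite-size corrections for $p>1$ and $p<0$, where the optimal permutation is a cyclic shift. Their result on the interval for $p>1$ was later made exact at every $N$ [5]. In the remaining range $0<p<1$ the optimal matching is planar [6], but this does not determine it.

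Caracciolo, D'Achille, Erba and Sportiello [7] computed the first two orders of the cost of a suboptimal planar matching, the Dyck matching. They conjectured that the ratio of the optimal cost to the Dyck cost tends to a constant $k_p\in(0,1)$. The greedy matching was studied in Ref. [8]. For the optimal cost, the leading constant was shown to exist for $p<1/2$ by Barthe and Bordenave [9], and for all $p\ne1/2$ and general distributions by Goldman and Trevisan [10], who left $p=1/2$ as an open question. To our knowledge, no finite-size correction to the optimal cost has been established in the concave range.

In this work we settle the case $p=1/2$, including the conjecture of Ref. [7] for uniform points at this exponent, and we obtain the first correction for all $1/2\le p<1$. The preprint version of Ref. [10] poses the critical question with the normalization $\sqrt{N\ln N}$ for the total cost. The correct one is $\sqrt N\ln N$, as predicted in Ref. [7].

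We build on two earlier ideas. At long scales we compare the problem with a Brownian bridge through duality, as in Ref. [10]. At short scales we use the fact, due to Holroyd, Janson and Wästlund [11] for Poisson points on the line, that a concave optimal matching is locally determined. The new step is to make the two descriptions hold on a common range of scales. Their compatibility gives a functional equation that fixes the form of the expansion.

*The model.* Let $\Lambda_L$ be the interval $[0,L]$ or the circumference of length $L$, with its distance $d$. Given red points $x_1,\dots,x_N$ and blue points $y_1,\dots,y_N$, independent and uniform on $\Lambda_1$, we set
$$
E_N^{(p)}=\min_{\pi\in\mathcal S_N}\sum_{i=1}^N d(x_i,y_{\pi(i)})^p,\qquad \varepsilon_N^{(p)}=\frac1N\,\mathbb E\,E_N^{(p)} .
$$

The expansion of $\varepsilon_N^{(p)}$ is derived in Sec. II. Sec. III contains the further results at $p=1/2$, and Sec. IV our conclusions. A technical lemma is proved in Appendix A, and the constants of the $p<0$ problem are computed in Appendix B.

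## II. The concave assignment problem

In this section $p$ ranges over a compact interval $\mathcal I\subset(0,1)$. The constants $C,M,\theta,\delta$, and those implied by $O(\cdot)$, depend on $\mathcal I$ only.

### A. On the local structure of the optimal matching

#### 1. Preliminaries

A *configuration* is a finite set $X$ of distinct red and blue points. It is *balanced* if the two colors are equally numerous. In that case $W_c(X)$ denotes its optimal cost for the cost function $c$.

**Definition II.1 (Levels).** Let $S(z)$ be the number of red points minus the number of blue points in $[0,z]$. The *level* $X_k$ is the set of points at which $S$ jumps between $k-1$ and $k$.

Colors alternate along a level, and the levels of a balanced configuration are balanced. Whether two points share a level depends only on the points in a segment, or arc, joining them. The next statement is known [6,7]. We include the proof to cover both geometries.

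**Proposition II.2.** *If $c$ is concave and nondecreasing, then $W_c(X)=\sum_kW_c(X_k)$. If $c$ is strictly concave and increasing, every optimal matching is planar and respects the levels.*

*Proof.* Adding a vanishing multiple of $\sqrt z$ to $c$, it suffices to prove the second claim. Suppose that $u_1<u_2<u_3<u_4$ and that $(u_1,u_3)$, $(u_2,u_4)$ are edges.

If $u_1,u_2$ have the same color, the edges $(u_1,u_4),(u_2,u_3)$ are cheaper. This follows from the strict concavity of $c(z)$ or, on the circumference, of $\min\{c(z),c(L-z)\}$. Otherwise $(u_1,u_2),(u_3,u_4)$ are cheaper. On the interval this follows from monotonicity. On the circumference it is the previous case, after moving the origin between $u_1$ and $u_2$.

Hence the points between two matched points are matched among themselves. They are therefore balanced, and the two endpoints share a level. ∎

We separate the scales by replacing $c_0(z)=z^p$ with
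$$
c_a(z)=\begin{cases}p\,a^{p-1}z,& z\le a,\\ z^p-(1-p)a^p,& z\ge a,\end{cases}\qquad a>0 .
$$
This function is concave and increasing, with Lipschitz constant $pa^{p-1}$. We write $W_a=W_{c_a}$ and $\Delta_a=W_0-W_a$. Since $0\le c_0-c_a\le a^p$,
$$
0\le\Delta_a(X)\le a^p|X|. \tag{1}
$$

#### 2. Clusters

Fix $M\ge1$ such that $2M^p>1+(2M+1)^p$ for all $p\in\mathcal I$. This is possible because $2^p<2$.

**Definition II.3.** An *$r$-cluster* of $Y$ is a nonempty balanced subset $K\subseteq Y$ of diameter at most $r$, at distance greater than $Mr$ from $Y\setminus K$.

**Lemma II.4.** *If $K$ is an $r$-cluster of a balanced configuration $Y$ and $0\le a\le r$, then $W_a(Y)=W_a(K)+W_a(Y\setminus K)$.*

*Proof.* Suppose that an optimal matching has an edge leaving $K$. Since $K$ is balanced, it contains a red and a blue point matched outside $K$, by edges of lengths $d_1,d_2>Mr$. Match these two points together, and their partners together. The new edges cost at most $c_a(r)+c_a(d_1+d_2+r)$.

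By concavity, $c_a(d_1)+c_a(d_2)-c_a(d_1+d_2+r)$ is nondecreasing in $d_1$ and in $d_2$. The gain is thus at least
$$
2c_a(Mr)-c_a((2M+1)r)-c_a(r)=r^p\left[2M^p-(2M+1)^p-1\right]>0,
$$
a contradiction. ∎

Let $1\le a\le R$. We call a point $u$ *good* if it lies in an $r$-cluster of its level for some $r\in[a,R]$. Two intersecting clusters are nested, because $M\ge1$. Hence a good point lies in a largest such cluster $K(u)$, and distinct largest clusters are disjoint.

Set $\xi_R(u)=\Delta_a(K(u))/|K(u)|$ and $\chi_R(u)=0$ if $u$ is good. Otherwise set $\xi_R(u)=0$ and $\chi_R(u)=1$. We split $X$ into levels, remove the largest clusters one at a time by Lemma II.4, and apply Eq. (1) to what is left. This gives
$$
\Big|\Delta_a(X)-\sum_{u\in X}\xi_R(u)\Big|\le a^p\sum_{u\in X}\chi_R(u),\qquad 0\le\xi_R\le a^p. \tag{2}
$$
Both $\xi_R(u)$ and $\chi_R(u)$ depend only on the points within distance $R'=(M+1)R$ of $u$.

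### B. Average properties of the optimal cost

For real $L\ge2$, let $X^L$ consist of $\lfloor L\rfloor$ red and $\lfloor L\rfloor$ blue independent uniform points on $\Lambda_L$. Define
$$
Q_L=\frac{W_0(X^L)}{L},\qquad U(L)=\mathbb E\,Q_L,\qquad s=p-\frac12 .
$$
By scaling, $U(N)=N^p\varepsilon_N^{(p)}$.

#### 1. Short scales and the renewal chain

Take independent red and blue Poisson processes of unit intensity on $\mathbb R$, and add a point $u_0$ at the origin. The function $S$ is then a symmetric random walk. By the strong Markov property, the level $\dots<u_{-1}<u_0<u_1<\dots$ of $u_0$ has independent gaps $\tau_i=u_{i+1}-u_i$. Each is distributed as the passage time $\tau$ of the walk from $1$ to $0$.

Conditioning on the first jump, $\phi(q)=\mathbb E\,e^{-q\tau}$ satisfies $(2+q)\phi=1+\phi^2$. Together with the Tauberian theorem, this gives
$$
\phi(q)=1+\frac q2-\sqrt{q+\frac{q^2}4},\qquad \Pr[\tau>t]\sim\frac1{\sqrt{\pi t}} . \tag{3}
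$$

**Lemma II.5.** *There is $\theta\in(0,1]$ such that $\mathbb E\,\chi_R(u_0)\le C(a/R)^\theta$ for $1\le a\le R$.*

This is a version, uniform in $a$, of the power-law bound on the coding radius in Ref. [11]. It is proved in Appendix A.

**Proposition II.6.** *Let $Y_m=\{u_1,\dots,u_{2m}\}$. For $a\ge1$ the limit $h(a)=\lim_m m^{-1}\mathbb E\,\Delta_a(Y_m)$ exists. For large $L$ and $1\le a\le L^{1/8}$, in both geometries,*
$$
\mathbb E\left|L^{-1}\Delta_a(X^L)-h(a)\right|\le Ca^pL^{-\theta/8}. \tag{4}
$$

*Proof.* The mean number of points within distance $R'$ of the ends of $Y_m$ is bounded in $m$. At all other points, $\xi_R$ and $\chi_R$ take the same values as in the infinite chain. By Eq. (2) and Lemma II.5, every limit point of $m^{-1}\mathbb E\Delta_a(Y_m)$ is within $Ca^p(a/R)^\theta$ of $2\mathbb E\xi_R(u_0)$. As $R$ is arbitrary, the limit exists, and
$$
|h(a)-2\,\mathbb E\,\xi_R(u_0)|\le Ca^p(a/R)^\theta . \tag{5}
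$$

Now take $R=L^{1/4}$. Consider a point of $X^L$ farther than $R'$ from the boundary. The numbers of other red and blue points within distance $R'$ of it are independent binomial variables, and their positions are uniform. By Le Cam's inequality, this neighborhood is within total variation distance $O(R^2/L)=O(L^{-1/2})$ of the Poisson one. The mean fraction of points near the boundary is $O(R/L)$. Therefore
$$
\frac1L\,\mathbb E\sum_u\xi_R(u)=2\,\mathbb E\,\xi_R(u_0)+O(a^pL^{-1/2}),\qquad \frac1L\,\mathbb E\sum_u\chi_R(u)=O(L^{-\theta/8}).
$$

Resampling one point changes $\xi_R$ only within distance $R'$ of its old and new positions. The number of points concerned has second moment $O(R^2)$. By the Efron–Stein inequality, $L^{-1}\sum_u\xi_R(u)$ has standard deviation $O(a^pRL^{-1/2})=O(a^pL^{-1/4})$. These estimates, with Eqs. (2) and (5), give Eq. (4). ∎

#### 2. Long scales and the Brownian bridge

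For $\eta>0$ and $\psi\in L^1(0,1)$, let
$$
\|\psi\|_\eta=\sup\Big\{\int_0^1f'\psi\,dz\;:\;|f(z)-f(z')|\le c_\eta(d(z,z'))\ \text{on }\Lambda_1\Big\}.
$$
This is a seminorm, and $\|\psi\|_\eta\le\eta^{p-1}\|\psi\|_{L^1}$. For a standard Brownian bridge $\mathsf B$ we set $Z_\eta=\|\sqrt2\,\mathsf B\|_\eta$.

**Proposition II.7.** *One can couple $X^L$ and $\mathsf B$ so that, for every $a>0$,*
$$
\mathbb E\left|L^{-1}W_a(X^L)-L^sZ_{a/L}\right|\le Ca^{p-1}\ln L . \tag{6}
$$

*Proof.* The function $c_a\circ d$ is a metric, and $c_a(Lz)=L^pc_{a/L}(z)$. Kantorovich duality and an integration by parts give $W_a(X^L)=L^p\|S(L\,\cdot)\|_{a/L}$.

By the theorem of Komlós, Major and Tusnády [12], the empirical distribution function $F_N$ of $N\ge2$ uniform points can be coupled with a bridge so that
$$
\mathbb E\sup_z\big|N(F_N(z)-z)-\sqrt N\,\mathsf B(z)\big|\le C\ln N .
$$
Applying this independently to the two colors, we obtain a bridge with $\mathbb E\sup_z|S(Lz)-\sqrt{2L}\,\mathsf B(z)|\le C\ln L$. The $L^1$ bound on the seminorm gives Eq. (6). ∎

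#### 3. Finite-size corrections

Let $\beta=\theta/16$ and $\delta=\beta(1-\max\mathcal I)/2$. Adding Eqs. (4) and (6), we find for large $L$
$$
\mathbb E\left|Q_L-h(a)-L^sZ_{a/L}\right|\le CL^{-\delta}\qquad\text{for }\tfrac14L^\beta\le a\le16L^\beta. \tag{7}
$$

We shall also use an elementary fact, obtained by summing a geometric series.

(F) If $\alpha>0$ and $|V(tL)-V(L)|\le CL^{-\alpha}$ for all large $L$ and $t\in[1,2]$, then $V$ has a limit $V_\infty$, and $|V(L)-V_\infty|\le CL^{-\alpha}/(1-2^{-\alpha})$.

**Theorem II.8.** *There is $p_0<1/2$ with the following property. On the interval and on the circumference, for each $p\in(p_0,1)$ there is $\delta>\max\{0,1/2-p\}$ such that*
$$
\varepsilon_N^{(p)}=\begin{cases}A_pN^{-1/2}+B_pN^{-p}+O(N^{-p-\delta}),& p\neq1/2,\\[3pt] (\kappa\ln N+\kappa')\,N^{-1/2}+O(N^{-1/2-\delta}),& p=1/2.\end{cases} \tag{8}
$$
*The constants $B_p$ and $\kappa$ are the same in the two geometries.*

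*Proof.* For $t\in[1,4]$ let $G_t(L)=U(tL)-t^sU(L)$. Apply Eq. (7) to the pairs $(L,a)$ and $(tL,ta)$. They have the same ratio $a/L$, so the Brownian terms cancel:
$$
G_t(L)=h(ta)-t^sh(a)+O(L^{-\delta})\qquad\text{for }\tfrac14L^\beta\le a\le4L^\beta .
$$
The value $a=L^\beta$ is admissible for every $L'\in[L,2L]$. Hence $G_t(L')-G_t(L)=O(L^{-\delta})$. By (F), uniformly in $t$,
$$
G_t(L)=g_t+O(L^{-\delta}),\qquad g_t=\lim_{a\to\infty}\left[h(ta)-t^sh(a)\right]. \tag{9}
$$
In particular $g_t$ is bounded in $t$ and does not depend on the geometry. The identity $G_{tt'}(L)=G_t(t'L)+t^sG_{t'}(L)$ gives
$$
g_{tt'}=g_t+t^sg_{t'},\qquad t,t'\in[1,2]. \tag{10}
$$

If $s=0$, Eq. (10) is Cauchy's equation, and boundedness forces $g_t=\kappa\ln t$. We conclude by applying (F) to $V(L)=U(L)-\kappa\ln L$.

If $s\ne0$, exchanging $t$ and $t'$ in Eq. (10) gives $g_t(1-t'^s)=g_{t'}(1-t^s)$. Thus $g_t=B_p(1-t^s)$ for some $B_p$. The function $V(L)=L^{-s}[U(L)-B_p]$ then satisfies $V(tL)-V(L)=O(L^{-s-\delta})$. If $s+\delta>0$, fact (F) yields
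$$
U(L)=A_pL^s+B_p+O(L^{-\delta}). \tag{11}
$$
This covers all $p>1/2$. For $p<1/2$, take the value of $\delta$ corresponding to $\mathcal I=[1/4,3/4]$ and set $p_0=1/2-\delta/2$. ∎

**Corollary II.9.** *As $p\to1/2$ from either side, $(p-\frac12)A_p\to\kappa$ and $(p-\frac12)B_p\to-\kappa$.*

*Proof.* At fixed $L$, $G_2(L)$ is continuous in $p$. The convergence in Eq. (9) is uniform in $p$, so $g_2$ is continuous too. Hence $B_p(1-2^s)\to\kappa\ln2$, that is, $sB_p\to-\kappa$. The error in Eq. (11) is uniform for $|s|\le\delta/2$. Fixing a large $L$ and multiplying by $s$, we get $sA_p\to\kappa$. ∎

## III. The critical exponent

From now on $p=1/2$, and we write $E_N=E_N^{(1/2)}$.

### A. Fluctuations

**Theorem III.1.** *As $\eta\to0$, the variable $\tilde Z_\eta=Z_\eta-\mathbb EZ_\eta$ converges in $L^1$ to a functional $\mathcal Z$ of the Brownian bridge, and*
$$
\frac{E_N}{\sqrt N}-\kappa\ln N\ \longrightarrow\ \kappa'+\mathcal Z\quad\text{in distribution.}
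$$

*Proof.* Let $\eta=L^{\beta-1}$. By Eq. (7), $\mathbb E|Q_L-U(L)-\tilde Z_{\eta'}|\le CL^{-\delta}$ for all $\eta'\in[\eta/2,\eta]$, under one and the same coupling. Hence $\mathbb E|\tilde Z_\eta-\tilde Z_{\eta'}|\le C\eta^{\delta}$. This is a statement about the bridge alone, and it shows that $\tilde Z_\eta$ is Cauchy in $L^1$. Finally, $Q_N$ has the law of $E_N/\sqrt N$, and $U(N)=\kappa\ln N+\kappa'+o(1)$. ∎

### B. Bounds on the critical constant

**Theorem III.2.** *With $\gamma$ denoting Euler's constant,*
$$
0.1689<\frac{\Gamma(3/4)}{2\,\Gamma(1/4)}\le\kappa\le\frac{e^{-\gamma/2}}4<0.1874 .
$$

*Proof.* By Eq. (9), $h(2a)-h(a)\to\kappa\ln2$. Hence $h(a)/\ln a\to\kappa$ along the powers of two, and it suffices to bound $h$.

*a. The lower bound.* We have
$$
c_0(z)-c_a(z)=\int_0^a\min\{z,t\}\,\frac{dt}{4t^{3/2}} .
$$
Evaluating this on a matching that is optimal for $c_0$ gives
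$$
\Delta_a(Y_m)\ge\int_0^aW_{\min\{\cdot,t\}}(Y_m)\,\frac{dt}{4t^{3/2}} . \tag{12}
$$

For fixed $t$, define $f(u_1)=0$ and
$$
f(u_{2j})=\min\{t,f(u_{2j-1})+\tau_{2j-1}\},\qquad f(u_{2j+1})=\max\{0,f(u_{2j})-\tau_{2j}\}.
$$
Then $|f(u)-f(u')|\le\min\{|u-u'|,t\}$. Every edge joins an odd and an even index, so
$$
W_{\min\{\cdot,t\}}(Y_m)\ge\sum_{j=1}^m[f(u_{2j})-f(u_{2j-1})]=\sum_{j=1}^m\min\{\tau_{2j-1},\zeta_j\}. \tag{13}
$$
Here $\zeta_j=t-f(u_{2j-1})$ is independent of $\tau_{2j-1}$, and
$$
\zeta_{j+1}=\min\big\{t,\ \max\{0,\zeta_j-\tau_{2j-1}\}+\tau_{2j}\big\}.
$$

We find the limit law of $\zeta_j$ by the classical duality between reflecting and absorbing barriers [13]. For $0\le y<t$, the event $\zeta_{j+1}>y$ occurs if $y-\tau_{2j}<0$. Otherwise it is equivalent to $\zeta_j>y-\tau_{2j}+\tau_{2j-1}$, which fails if the right-hand side is at least $t$. Iterating, $\zeta_j$ converges in law to a variable $\zeta^{(t)}$ with
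$$
\Pr[\zeta^{(t)}>y]=\Pr\big[\text{the walk }y,\ y-\tau_1,\ y-\tau_1+\tau_2,\dots\text{ first leaves }[0,t)\text{ downwards}\big].
$$

Rescale space by $t$ and the number of steps by $\sqrt t$. By Eq. (3), the walk converges in the Skorokhod topology to the difference of two independent $\frac12$-stable subordinators, that is, to a symmetric $\frac12$-stable process. Almost surely this process leaves an interval by jumping strictly outside it, without first approaching its endpoints. The exit probabilities therefore converge.

A symmetric $\alpha$-stable process started at $y\in(0,1)$ leaves $(0,1)$ upwards with probability equal to the $\mathrm{Beta}(\alpha/2,\alpha/2)$ distribution function at $y$ [14]. Hence $\zeta^{(t)}/t$ converges in law to a $\mathrm{Beta}(\frac14,\frac14)$ variable $\zeta$, for which $\mathbb E\sqrt\zeta=\sqrt\pi\,\Gamma(3/4)/\Gamma(1/4)$.

By Eq. (3), $t^{-1/2}\,\mathbb E\min\{\tau,ty\}\to2\sqrt{y/\pi}$ uniformly in $y\in[0,1]$. Thus
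$$
w(t):=\mathbb E\min\{\tau,\zeta^{(t)}\}\sim2\sqrt t\,\frac{\Gamma(3/4)}{\Gamma(1/4)} .
$$
Equations (12) and (13) and Fatou's lemma give $h(a)\ge\frac14\int_0^aw(t)\,t^{-3/2}dt$, and the lower bound follows.

*b. The upper bound.* We construct a greedy matching of the chain $u_1,u_2,\dots$ in steps $k=1,2,\dots$. At step $k$ we scan the surviving points from left to right. If the current point is at distance less than $k$ from the next survivor, we match the two and remove them. Otherwise the current point survives. Colors keep alternating, so all the edges are admissible. This is a variant of the coarsening model of Bray, Derrida and Godrèche [15], from which we borrow the linearization by $\operatorname{artanh}$.

Suppose that before step $k$ the gaps are independent with law $\nu_{k-1}$, where $\nu_0$ is the law of $\tau$. Let $\nu_k^*$ be the restriction of $\nu_{k-1}$ to $[0,k)$, and let $\sigma_k<1$ be its mass. A new gap consists of one gap of length at least $k$, followed by a geometric number of pairs made of a short gap and an arbitrary gap. The new gaps are thus independent, and their law $\nu_k$ is supported on $[k,\infty)$. The Laplace transforms satisfy
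$$
\hat\nu_k=\frac{\hat\nu_{k-1}-\hat\nu_k^*}{1-\hat\nu_{k-1}\hat\nu_k^*},\qquad\text{that is,}\qquad \operatorname{artanh}\hat\nu_k=\operatorname{artanh}\hat\nu_{k-1}-\operatorname{artanh}\hat\nu_k^* .
$$
Let $T(\nu)=\sum_{j\text{ odd}}\nu^{*j}/j$ be the positive measure with transform $\operatorname{artanh}\hat\nu$, the powers being convolutions. Then
$$
T(\nu_0)=T(\nu_k)+\sum_{j\le k}T(\nu_j^*).
$$
The measure $T(\nu_k)$ vanishes on $[0,k)$, and $T(\nu_j^*)$ has mass $\operatorname{artanh}\sigma_j$. By Eq. (3), $\operatorname{artanh}\phi(q)=\frac14\ln(1+4/q)$, so $T(\nu_0)$ has density $(1-e^{-4z})/(4z)$. It follows that
$$
\sum_{j\le k}\operatorname{artanh}\sigma_j\ge\int_0^k\frac{1-e^{-4z}}{4z}\,dz\ge\frac{\ln(4k)+\gamma}4 .
$$

A gap produced at step $j$ contains on average $(1+\sigma_j)/(1-\sigma_j)=e^{2\operatorname{artanh}\sigma_j}$ old gaps. By the law of large numbers, the fraction $n_k$ of points that survive $k\ge1$ steps satisfies
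$$
n_k=\exp\Big(-2\sum_{j\le k}\operatorname{artanh}\sigma_j\Big)\le\frac{e^{-\gamma/2}}{2\sqrt k}. \tag{14}
$$

Run $a$ steps, with $a$ an integer. Let $\mathcal P$ be the set of constructed edges contained in $Y_m$, and let $Y'$ be the remaining points of $Y_m$. At most one edge per step leaves $Y_m$, so $|Y'|/m\to2n_a$. Writing $|e|$ for the length of an edge, we have
$$
W_0(Y_m)\le W_0(Y')+\sum_{e\in\mathcal P}c_0(|e|),\qquad W_a(Y')\le W_a(Y_m)+\sum_{e\in\mathcal P}c_a(|e|).
$$
The second inequality follows from Kantorovich duality. Combining the two with Eq. (1), and letting $m\to\infty$, we get, with $n_0=1$,
$$
h(a)\le2n_a\sqrt a+\sum_{k=1}^a(n_{k-1}-n_k)\Big(\sqrt k+\frac{k}{2\sqrt a}\Big).
$$
Summation by parts and Eq. (14) give $h(a)\le\frac14e^{-\gamma/2}\ln a+O(1)$. ∎

In our normalization the Dyck matching has average total cost asymptotic to $\sqrt N\ln N/(2\sqrt\pi)$ [7]. For uniform points the limit conjectured in Ref. [7] therefore exists at $p=1/2$, and
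$$
0.599<k_{1/2}=2\sqrt\pi\,\kappa<0.665 .
$$

### C. General distribution of the points

**Theorem III.3.** *Let the points be independent with an arbitrary common law $\mu$ on $[0,1]$, whose absolutely continuous part has density $\varrho$. Then, in expectation and almost surely,*
$$
\lim_{N\to\infty}\frac{E_N}{\sqrt N\ln N}=\kappa\int_0^1\sqrt{\varrho(z)}\,dz .
$$

*Proof.* Moving one point changes $E_N$ by at most $1$. McDiarmid's inequality gives $\Pr[|E_N-\mathbb EE_N|>t\sqrt N]\le2e^{-t^2}$. By the Borel–Cantelli lemma it suffices to treat the expectation.

For a signed measure $\omega$, let $\|\omega\|$ be the supremum of $\int f\,d\omega$ over all $f$ with $f(0)=0$ and $|f(z)-f(z')|\le|z-z'|^{1/2}$. Then $E_N=\|\omega\|$ for $\omega=\sum_i(\delta_{x_i}-\delta_{y_i})$. Adding or deleting a point changes $\|\omega\|$ by at most $1$, and points at $0$ do not contribute.

*a. Step densities.* Suppose that $\mu$ consists of an atom at $0$ and a density equal to a constant $\varrho_k$ on each of $m$ intervals $I_k$ of length $1/m$. In each $I_k$ delete at random the excess points of the majority color. On average this removes $O(\sqrt N)$ points.

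Let $\omega_k$ be the balanced measure left in $I_k$, and let $\omega'=\sum_k\omega_k$. By Theorem II.8 and scaling,
$$
\frac{\mathbb E\|\omega_k\|}{\sqrt N\ln N}\to\frac{\kappa\sqrt{\varrho_k}}m .
$$
Clearly $\|\omega'\|\le\sum_k\|\omega_k\|$.

For the converse, take an optimal matching of $\omega'$. The edges of one level that cover a given point $z$ are nested. Consider two consecutive ones, of lengths $\ell'<\ell$. The points of the level between their left endpoints are matched among themselves, so these endpoints have opposite colors. We may therefore join the two left endpoints and the two right endpoints instead. Optimality gives
$$
\sqrt\ell+\sqrt{\ell'}\le\sqrt{2(\ell-\ell')},\qquad\text{that is,}\qquad 3\sqrt{\ell'}\le\sqrt\ell .
$$
The edges covering $z$ thus cost at most $3/2$ per level. There are at most $2\sup|S|$ levels, so they cost at most $3\sup|S|$ in total.

Cut all edges at the endpoints of the intervals $I_k$. Since $S$ vanishes at these endpoints, the pieces lying in $I_k$ are dipoles whose sum is $\omega_k$. Hence
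$$
\sum_k\|\omega_k\|\le\|\omega'\|+3m\sup|S| .
$$
As $\mathbb E\sup|S|=O(\sqrt N)$, the theorem holds for such $\mu$.

*b. Approximation.* For general $\mu$, choose a law $\mu'$ of the above type whose density $\varrho'$ is close to $\varrho$ in $L^1$. Couple each point maximally with a point of law $\mu'$. The two optimal costs differ by at most $\|\omega_+\|+\|\omega_-\|$, where $\omega_\pm$ are the signed counting measures of the uncoupled points of the two samples.

For any interval $I$, the variable $\omega_\pm(I)$ is centered, with variance at most $2N\mu_\pm(I)$, where $\mu_\pm=(\mu-\mu')_\pm$. We use the standard dyadic estimate, replacing $f$ by its values at the left endpoints of the dyadic intervals of generations $j\le J=\lceil\log_2N\rceil$. This gives
$$
\mathbb E\|\omega_\pm\|\le2\sqrt N+\sqrt{2N}\sum_{j=1}^J\int_0^1\sqrt{\varrho_j^\pm}\,dz .
$$
Here $\varrho_j^\pm$ equals $\mu_\pm(I)/|I|$ on each interval $I$ of generation $j$.

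By Lebesgue's differentiation theorem, $\varrho_j^\pm\to(\varrho-\varrho')_\pm$ almost everywhere. The square roots are bounded in $L^2$, so their integrals converge. Therefore
$$
\limsup_N\frac{\mathbb E\|\omega_\pm\|}{\sqrt N\ln N}\le C\,\|\varrho-\varrho'\|_{L^1}^{1/2}.
$$
Since also $\big|\int\sqrt\varrho-\int\sqrt{\varrho'}\big|\le\|\varrho-\varrho'\|_{L^1}^{1/2}$, we conclude by letting $\varrho'\to\varrho$. ∎

## IV. Conclusions

We have extended the finite-size analysis of Ref. [4] to concave costs. On both the interval and the circumference we proved that
$$
\varepsilon_N^{(p)}=\begin{cases}\dfrac{A_p}{\sqrt N}+\dfrac{B_p}{N^p}+O(N^{-p-\delta})&\text{for }p_0<p<1,\ p\ne\frac12,\\[8pt] \dfrac{\kappa\ln N+\kappa'}{\sqrt N}+O(N^{-1/2-\delta})&\text{for }p=\frac12,\end{cases}
$$
with $p_0<1/2$ and
$$
\frac{\Gamma(3/4)}{2\,\Gamma(1/4)}\le\kappa\le\frac{e^{-\gamma/2}}4 .
$$
The optimal cost thus has the same two-term form as the Dyck cost [7]. The constant $\kappa$ also governs the divergence of $A_p$ and $B_p$ at $p=1/2$, and the critical cost for an arbitrary law on the interval. The latter result answers the question of Goldman and Trevisan [10].

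The exact value of $\kappa$ remains unknown. So does the first correction for $p\le p_0$, which in our approach would require a sharper locality estimate than Lemma II.5.

## Appendix A: Proof of Lemma II.5

Let $H(t)=\Pr[\tau>t]$. By Eq. (3) there are $b_1,b_2>0$ such that $H(t)\ge b_1t^{-1/2}$ for $t\ge1$ and $H(t)\le b_2t^{-1/2}$ for $t>0$. In particular $\mathbb E\min\{\tau,t\}\le2b_2\sqrt t$.

We explore the chain in stages. Stage $j$ starts from a scale $r_j$ and a block of consecutive points that contains $u_0$ and has diameter at most $r_j/2$. Initially the block is $\{u_0\}$ and $r_0=a\max\{1,64b_2^2\}$.

On each side of the block we reveal gaps up to and including the first one longer than $Mr_j$. Let $\Gamma_\pm$ be these two long gaps. Let $J_\pm$ be the number, and $\Sigma_\pm$ the total length, of the gaps revealed before them. The next block consists of all the points reached, and $r_{j+1}$ is twice its diameter. In particular $r_{j+1}>r_j$.

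The stage *succeeds* if $\Sigma_\pm\le r_j/4$ and the number of points between the two long gaps is even. These points then form an $r_j$-cluster containing $u_0$.

Condition on the previous stages and write $r=r_j$. By Markov's inequality applied to $\sum_l\min\{\tau_l,r/4\}$,
$$
\Pr[J_+=i,\ \Sigma_+\le r/4]=H(Mr)\Pr[\tau_1+\dots+\tau_i\le r/4]\ge\frac{b_1}{\sqrt{Mr}}\Big(1-\frac{4b_2i}{\sqrt r}\Big).
$$
The last factor is at least $1/2$ for $0\le i\le\sqrt r/(8b_2)$. This range contains at least $\sqrt r/(24b_2)$ integers of each parity. The two sides are independent, so the stage succeeds with conditional probability at least $q_0=b_1^2/(48^2b_2^2M)$.

Moreover,
$$
\mathbb E\,\Sigma_\pm\le\frac{\mathbb E\min\{\tau,Mr\}}{H(Mr)}\le Cr,\qquad \Pr[\Gamma_\pm>zMr]\le Cz^{-1/2}.
$$
Hence $\mathbb E[r_{j+1}^{1/4}\mid\text{past}]\le C_1r_j^{1/4}$ for some $C_1\ge2$.

The point $u_0$ is good if one of the first $n$ stages succeeds and $r_n\le R$. Therefore
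$$
\mathbb E\,\chi_R(u_0)\le(1-q_0)^n+C_1^n(r_0/R)^{1/4}.
$$
The choice $n=\lfloor\ln(R/a)/(8\ln C_1)\rfloor$ proves the lemma. ∎

## Appendix B: On the constants for $p<0$ on the circumference

The expansion given in Ref. [4] for $p<0$ on the circumference is
$$
2^p\varepsilon_N^{(p)}=1-\frac{2p\lambda_1}{\sqrt N}+\frac{2p(p-1)\lambda_2}{N}+o\Big(\frac1N\Big).
$$
Here $\lambda_k=\mathbb E\int_0^1|\varphi(z)-\operatorname{med}\varphi|^k\,dz$, where $\varphi$ is distributed as $\sqrt2\,\mathsf B$ up to an additive constant and $\operatorname{med}\varphi$ is the median of its occupation measure. We compute these two constants.

Let $v(t)$ be the quantile function of the occupation measure of $\mathsf B$. By Vervaat's theorem [16], this measure is, up to a translation, that of a normalized Brownian excursion. Jeulin's theorem [17] states that half the local time of the excursion, evaluated at its quantile of order $t$, is again a normalized excursion $\mathsf e(t)$. Thus $v'(t)=1/[2\mathsf e(t)]$. The process $\mathsf e$ is distributed as the modulus of a three-dimensional Brownian bridge.

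Since $\mathbb E[1/\mathsf e(t)]=\sqrt{2/[\pi t(1-t)]}$, the symmetry $t\leftrightarrow1-t$ gives
$$
\lambda_1=\sqrt2\int_{1/2}^1(1-t)\,\mathbb E\frac1{\mathsf e(t)}\,dt=\frac2{\sqrt\pi}\int_{1/2}^1\sqrt{\frac{1-t}t}\,dt=\frac{\pi-2}{2\sqrt\pi}.
$$
In the same way,
$$
\lambda_2=2\iint_{1/2<t<t'<1}(1-t')\,\mathbb E\frac1{\mathsf e(t)\mathsf e(t')}\,dt\,dt' .
$$

Let $\mathbf g,\mathbf g'$ be standard Gaussian vectors in $\mathbb R^3$ with componentwise correlation $r$. Writing $|\mathbf g|^{-1}=\sqrt{2/\pi}\int_0^\infty e^{-x^2|\mathbf g|^2/2}dx$, we find
$$
\mathbb E\frac1{|\mathbf g||\mathbf g'|}=\frac2\pi\int_0^\infty\!\!\int_0^\infty\frac{dx\,dy}{[1+x^2+y^2+(1-r^2)x^2y^2]^{3/2}}=\frac2\pi\,\frac{\arcsin r}{r}.
$$
For the bridge, $r^2=t(1-t')/[t'(1-t)]$. Hence
$$
\mathbb E\frac1{\mathsf e(t)\mathsf e(t')}=\frac{2\arcsin r}{\pi\,t(1-t')} .
$$
Integrating over the level sets of $\alpha=\arcsin r$,
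$$
\int_t^1\arcsin r\,dt'=\int_0^{\pi/2}\Big[\frac{t}{t+(1-t)\sin^2\alpha}-t\Big]d\alpha=\frac\pi2(\sqrt t-t).
$$
Therefore
$$
\lambda_2=2\int_{1/2}^1\big(t^{-1/2}-1\big)\,dt=3-2\sqrt2 .
$$
The values $\lambda_1=0.3220\ldots$ and $\lambda_2=0.1715\ldots$ agree with the numerical estimates $0.3217(5)$ and $0.1717(5)$ of Ref. [4].
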